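# A Heap-Free Parallel Batch-Dynamic Data Structure for the Closest Pair Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Wang, Yu, Gu, and Shun on parallel batch-dynamic closest pair. For $n$ points in fixed dimension, a batch of $m$ updates takes $O(m(1+\log((n+m)/m)))$ expected work and $O(\log(n+m)\log^*(n+m))$ depth with high probability, using linear space. The original proof maintains the sparse partition of Golin et al., with a new parallel binary heap on every level. Our data structure is a stack of static grids. It needs no heap and no dynamic dictionary, and one procedure handles construction, insertion, and deletion. The bounds are also slightly stronger: the work is not amortized, and the space is linear in the worst case.

## 1 Introduction

Finding the two closest points of a set is a basic step in clustering, matching, and collision detection. In these applications the set changes over time, often by many points at once.

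Let $S$ be a set of $n$ points in $\mathbb{R}^k$, where $k$ is a constant, and let $d$ be an $L_t$-metric with $1\le t\le\infty$. For a point $x$ of a set $X$, we write $d(x,X)$ for the distance from $x$ to the nearest *other* point of $X$, or $\infty$ if there is none. A ***closest pair*** is a pair of points at distance $\delta(S)=\min_{x\in S}d(x,S)$. A ***parallel batch-dynamic*** data structure maintains such a pair while the set receives batches of insertions and deletions.

Golin et al. [9] dynamized the randomized sieve of Khuller and Matias [13], obtaining $O(\log n)$ expected time per update. Wang et al. [18] parallelized their structure. They process a batch of size $m$ in $O(m(1+\log((n+m)/m)))$ amortized expected work and $O(\log(n+m)\log^*(n+m))$ depth with high probability (*whp*), using linear expected space. We know of no other proof of these bounds. Appendix A discusses further related work and the origins of the ideas that we use.

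In this paper, we prove the same bounds without amortization. Each point carries a lower bound on its nearest neighbor distance, and the smallest of these bounds is attained by a stored pair, which is therefore a closest pair. A deletion never invalidates a lower bound, and an insertion invalidates fewer than $3^k$ of them. An update collects the affected points and the low levels of the structure, and runs a sieve on them. The only external results that we use are four general-purpose operations on arrays, stated in Section 3. We do not optimize the dependence on $k$, and we report no experiments.

## 2 Review of the Sparse Partition Data Structure

This section is only for comparison, and our proof does not depend on it.

The ***sparse partition*** [9, 18] is built in rounds. Each round draws a random pivot from the remaining points and lays down a grid whose side length is proportional to the pivot's nearest neighbor distance. Points with no other point in their own or a bordering box stay on the current level, and the others go on to the next round.

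Two features make this structure hard to maintain.

- **The test for staying is approximate.** The closest pair need not reach the last level. Each level therefore keeps a heap of "restricted distances" to the points of $k+1$ levels. Wang et al. design a batch-dynamic binary heap for this purpose, and pipeline the work both within each heap and across the levels.
- **The partition is always up to date.** Pivots must remain uniformly random, insertions move points toward the last level, and deletions move them back. This requires dynamic dictionaries, two update algorithms, and a count of the points moving between levels.

We make the test exact, which removes the heaps. We also allow a point to sit closer to the last level than it has to. Then no point needs to move back, and no grid ever gains a point after it is built.

## 3 Computational Model

We use the model of [18]. ***Work*** counts operations, and ***depth*** is the length of the longest chain of dependent steps [12]. A parallel loop is launched in constant depth, and concurrent writes are resolved arbitrarily in constant depth. Distances and floors take constant time, and the index of a grid box can be used as a hash key. The sequence of batches is independent of the random choices of the data structure. A bound holds *whp* if, for every constant $a$, it holds with probability at least $1-(n+m)^{-a}$, with a hidden constant that depends on $a$.

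**Primitives.** The input to each primitive is an array of $N$ slots, some of which may be empty.

- ***Filter*** packs and counts the items in $O(N)$ work and $O(\log N)$ depth [12].
- ***Minimum*** finds a smallest item [17].
- ***Hashing*** builds a static table of size $O(N)$ that holds one arbitrary item for each distinct key, with constant-time lookup [1, 8].
- ***Approximate compaction*** is given $b\le N$, and if there are fewer than $b/\lambda$ items, it moves them to an array of fewer than $b$ slots. Here $\lambda\ge1$ is an absolute integer constant [2, 8].

Each of the last three runs in $O(N)$ work and $O(\log^*N)$ depth with probability at least $1/2$. The published probabilities are much higher, but we do not need that. Their outputs can be checked in $O(N)$ work and constant depth, by letting each input item check its own part. We stop each call when it exceeds its budget, so it either returns a correct output or ***fails***.

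Throughout, we set
$$c=64\lambda\cdot3^k .$$

## 4 Parallel Batch-Dynamic Data Structure

### 4.1 Levels and Witnesses

The data structure has levels $j=0,1,2,\ldots$, numbered from the bottom. Level $j$ stores a set of points $A_j$ and a ***witness*** $e_j$, which is either a pair of points or $\bot$. Let $d(e_j)$ be the distance between the two points, with $d(\bot)=\infty$. The ***radius*** of level $j$ is
$$r_j=\min_{i\ge j}d(e_i),\qquad\text{so that}\qquad 0<r_0\le r_1\le r_2\le\cdots .$$
A ***blank*** level stores nothing, and has $A_j=\emptyset$ and $e_j=\bot$. Initially, $S$ is empty and all levels are blank.

**Invariant.** *The sets $A_j$ partition $S$, the witnesses consist of points of $S$, and $d(x,S)\ge r_j$ for every $j$ and every $x\in A_j$.*

**Obtaining the Closest Pair.** If $|S|\ge2$, the invariant gives $r_0\le\delta(S)<\infty$. Some witness is a pair of points of $S$ at distance $r_0$, so the shortest witness is a closest pair.

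**Grids.** Level $j$ uses a grid of half-open boxes of side length $r_j/k$, which is a single box if $r_j=\infty$. Two points in the same box are at distance less than $r_j$. We store $A_j$ in a hash table $G_j$ keyed by box, with at most one point per box. For any point $y$, let $N_j(y)$ be the set of points stored in $G_j$ at distance less than $r_j$ from $y$. Their box indices differ from that of $y$ by at most $k$ in each coordinate, so $N_j(y)$ can be found with $(2k+1)^k=O(1)$ lookups.

**Packing.** We say that a point $q\in\mathbb{R}^k$ ***touches*** a point $x$ of a finite set $X$ if $d(x,q)\le d(x,X)$. The following bound is classical (cf. [10]).

**Lemma 1.** *A point $q$ touches at most $3^k-1$ points of $X$ other than itself.*

*Proof.* Move $q$ to the origin. Let $x$ and $y$ be distinct nonzero touched points with $\|x\|\ge\|y\|$. Then $\|x-y\|\ge d(x,X)\ge\|x\|$. For $x'=x\|y\|/\|x\|$, we get
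$$\|x'-y\|\ \ge\ \|x-y\|-\|x-x'\|\ \ge\ \|x\|-(\|x\|-\|y\|)\ =\ \|y\|.$$
Thus the unit vectors in the directions of the touched points are at distance at least $1$ from each other, and from the origin. The open balls of radius $1/2$ around these vectors and around the origin are disjoint, and lie in a ball of radius $3/2$. By volume, there are at most $3^k$ such balls. ∎

### 4.2 Constructing a Level

Algorithm 1 is one round of a sieve. It keeps the points that are isolated at a randomly chosen radius, and returns the others. We call each iteration of its loop a ***trial***.

---

**Algorithm 1: Build$(P,j)$**

**Input:** A point set $P$ in an array of $2^{j+2}$ slots. The levels above $j$ are already in place.

Repeat Lines 1–4, with fresh randomness, until no primitive fails:

1. Choose a slot uniformly at random. If it holds a point $p$ and $P\ne\{p\}$, let $e_j$ consist of $p$ and a nearest neighbor of $p$ in $P$. Otherwise, let $e_j:=\bot$. Set $r_j:=\min\{r_{j+1},d(e_j)\}$.
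2. Hash $P$ by box into $G_j$, keeping one ***representative*** of each nonempty box.
3. Start with no marks. In parallel, for each $y\in P$ and each $x\in N_j(y)\setminus\{y\}$, mark both $x$ and $y$.
4. Compact the marked points into an array $P'$ of fewer than $2^j$ slots.

Then erase the marked points from $G_j$, let $A_j$ be the points that remain in it, and return $P'$.

---

**Lemma 2.** *For every input, Build$(P,j)$ has the following properties.*

*(a) It sets $A_j=\{x\in P: d(x,P)\ge r_j\}$ and returns $P\setminus A_j$.*

*(b) Each trial takes $O(2^j)$ work and $O(\log^*2^{j+2})$ depth, and succeeds with probability at least $1/(32\lambda)$, whatever happened before it.*

*(c) For any fixed set $Q$, the final witness contains a point of $Q$ with probability at most $c|Q|/2^{j+3}$.*

*Proof.* (a) Every marked point $x$ has $d(x,P)<r_j$. Conversely, a point that is not a representative is marked together with the representative of its own box. A representative with another point $y$ at distance less than $r_j$ is marked by $y$. So the unmarked points are exactly those with $d(x,P)\ge r_j$, and all of them are stored in $G_j$.

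(b) A trial calls minimum, hashing, and compaction at most once each, and otherwise does constant work per slot.

For the probability, give a slot holding $x$ the value $d(x,P)$, give an empty slot the value $\infty$, and order the slots by increasing value. The chosen slot has value $d(e_j)\ge r_j$, so it comes after every marked point. With probability at least $1/(4\lambda)$, it is among the first $\lceil2^j/\lambda\rceil$ slots. In that case fewer than $2^j/\lambda$ points are marked, and all three primitives succeed with probability at least $1/8$.

(c) If the pair drawn in a trial contains $q\in Q$, then $p=q$ or $q$ touches $p$ in $P$. By Lemma 1, at most $3^k|Q|$ slots can lead to this. By (b), the expected number of trials is at most $32\lambda$. A union bound over the trials gives probability at most $32\lambda\cdot3^k|Q|/2^{j+2}=c|Q|/2^{j+3}$. ∎

### 4.3 Batch Updates

A batch $Q$ consists of $m\ge1$ points, each either a new point to insert or a point of $S$ to delete. For now we assume that points are passed by reference, so that we can flag the points of $Q$ and test membership in constant time. Remark 7 removes this assumption.

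Rebuilding is scheduled by an integer ***clock*** $T$. Its initial value is uniform in $\{0,\ldots,2^w-1\}$, where $2^w$ is any number that $2(n+m)$ never exceeds. In other words, it starts as a random machine word. A batch advances the clock from $T$ to $T+cm$. For this batch, level $j$ is

- ***due*** if the interval $(T,T+cm]$ contains a multiple of $2^j$, and
- ***hit*** if $e_j$ contains a point of $Q$.

If a level is due, then so are all lower levels. Level $0$ is always due.

---

**Algorithm 2: Update$(Q)$**

1. Advance the clock, and let $h$ be the highest level that is due or hit.
2. In parallel, for each non-blank level $j>h$ and each $q\in Q$, ***evict*** the points of $N_j(q)$ by erasing them from $A_j$ and $G_j$.
3. Filter into a ***pool*** $P$ the inserted points, the evicted points, and the points of $A_0,\ldots,A_h$, leaving out the deleted points. Then ***reset*** levels $0,\ldots,h$ by making them blank.
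4. If $P\neq\emptyset$, let $g:=\min\{h,\lfloor\log_2|P|\rfloor\}$. For $j=g,g-1,\ldots,0$, pad $P$ to $2^{j+2}$ slots and set $P:=\text{Build}(P,j)$.
5. Record the shortest witness as the closest pair.

---

A point evicted by several points of $Q$ enters the pool only once, which we ensure with a concurrent write.

Any $2^j$ consecutive integers include a multiple of $2^j$, and a level that is due is reset. Hence:

$$\text{Consecutive batches that do not reset level } j \text{ contain fewer than } 2^j/c \text{ updates in total.}\tag{1}$$

We prove the next two lemmas together, by induction on the batches. The first shows that Line 4 is well defined.

**Lemma 3.** *The pool formed on Line 3 has fewer than $2^{h+2}$ points.*

*Proof.* Let $j=h+1$. Consider the moment just after the last batch that reset level $j$, or the very beginning if there was no such batch. At that moment, fewer than $2^j$ points were below level $j$. Indeed, either Build returned fewer than $2^j$ points from level $j$, or level $j$ was skipped because the whole pool was that small, or $S$ was empty.

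No later batch, including the current one, resets a level $i\ge j$. So every other point of the pool has been inserted or evicted since that moment. If $q$ evicts $x$ from $A_i$, then $d(x,q)<r_i\le d(x,S)$ by the invariant, so $q$ touches $x$. By Lemma 1, each update therefore accounts for at most $3^k\le c$ inserted or evicted points, over all levels together. By (1), we get $|P|<2^j+c\cdot2^j/c=2^{h+2}$. ∎

By Lemma 3 and the choice of $g$, the pool has fewer than $2^{g+2}$ points, so it fits in the first call to Build. Each later call, on level $j$, receives fewer than $2^{j+1}$ slots from the previous one.

**Lemma 4.** *Algorithm 2 preserves the invariant.*

*Proof.* Let $S'$ be the updated set. No level $j>h$ is hit, so these levels keep their radii, and their witnesses lie in $S'$. A deleted point $q\in A_j$ belongs to $N_j(q)$ and is evicted. A point that stays in $A_j$ is at distance at least $r_j$ from the other points of $S$ by the invariant, and from the points of $Q$ by Line 2. Thus the levels above $h$ satisfy the required distance bound in $S'$, and the pool contains exactly the other points of $S'$.

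The new witnesses come from the pool. The call on level $0$ returns fewer than one point, so every point of the pool is placed on some level.

We check the distance bound on the new levels from the top down. Let $x\in A_j$, and let $y\neq x$ be in $S'$. If $y$ was in the input to Build on level $j$, then $d(x,y)\ge r_j$ by Lemma 2(a). Otherwise, $y\in A_i$ for some $i>j$, and $d(x,y)\ge d(y,S')\ge r_i\ge r_j$. ∎

### 4.4 Analysis

It remains to show that high levels are rarely reset.

**Lemma 5.** *A batch of size $m$ resets level $j\le w$ with probability at most $2cm/2^j$.*

*Proof.* Fix the batches $Q_1,Q_2,\ldots$, with sizes $m_1,m_2,\ldots$. We prove the claim for batch $u$ and all $j\le w$ by induction on $u$. Level $j$ is reset only if it is due or some level $i\ge j$ is hit. The clock is uniform modulo $2^j$, so level $j$ is due with probability at most $cm_u/2^j$. The first batch hits nothing, so assume that $u\ge2$.

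Fix $i\le w$, since higher levels are never built. Let $s$ be the smallest positive index with
$$c\,(m_{s+1}+\cdots+m_{u-1})<2^i .$$
This index does not depend on the random choices. By (1), if level $i$ has a witness when batch $u$ arrives, that witness was drawn during one of the batches $s,\ldots,u-1$. By induction, the expected number of these batches that reset level $i$ is at most
$$1+2c\,(m_{s+1}+\cdots+m_{u-1})/2^i<3 .$$
Each such reset calls Build on level $i$ at most once. Conditioned on everything before the call, the resulting witness meets $Q_u$ with probability at most $cm_u/2^{i+3}$, by Lemma 2(c). By a union bound, batch $u$ hits level $i$ with probability at most $3cm_u/2^{i+3}$.

Altogether, level $j$ is reset with probability at most
$$\frac{cm_u}{2^j}+\sum_{i\ge j}\frac{3cm_u}{2^{i+3}}=\frac74\cdot\frac{cm_u}{2^j}.\qquad ∎$$

**Theorem 6.** *For fixed $k$ and any $L_t$-metric, the data structure stores $n$ points in $O(n)$ space and reports a closest pair in $O(1)$ work. A batch of $m$ insertions and deletions takes $O(m(1+\log((n+m)/m)))$ expected work and $O(\log(n+m)\log^*(n+m))$ depth whp.*

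*Proof.* By Lemma 4 and Section 4.1, the pair recorded on Line 5 is a closest pair whenever $n\ge2$.

**Space.** A non-blank level $j$ takes $O(2^j)$ space. There were at least $2^j$ points when it was built, and by (1), fewer than $2^j/c$ have been deleted since. Hence $2^j<2n$, and the total space is $O(n)$.

It also follows that the levels above $L=\lfloor\log_2(2(n+m))\rfloor\le w$ are blank both before and after the batch. If one of them is due, then so is level $L$. Replacing $h$ by $\min\{h,L\}$ thus has no effect, and the algorithm only needs to examine levels $0,\ldots,L$.

**Work.** We charge $O(m)$ work to the batch itself and the rest to the levels.

- If level $j$ is not reset, it costs $O(m)$ on Lines 2–3. In this case $m<2^j$, by (1).
- If level $j$ is reset, then emptying and rebuilding it costs $O(2^j)$ in expectation, by Lemma 2(b). This happens with probability $O(\min\{1,m/2^j\})$, by Lemma 5.

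The expected work is therefore
$$O\Big(m+\sum_{j=0}^{L}\min\{m,2^j\}\Big)=O\Big(m\Big(1+\log\frac{n+m}{m}\Big)\Big).$$

**Depth.** Lines 1–3 and 5 consist of scans over the $L+1$ levels, constant-depth parallel loops, and one filter on $O(n+m)$ slots. They take $O(\log(n+m))$ depth.

Line 4 ends after at most $L+1$ successful trials. By Lemma 2(b), each trial succeeds with probability at least $1/(32\lambda)$ regardless of the past. By a Chernoff bound, $O(\log(n+m))$ trials suffice *whp*. Each takes $O(\log^*(n+m))$ depth. ∎

Construction is the case of inserting one batch into the empty set. For $n$ points, it takes $O(n)$ expected work and $O(\log n\log^*n)$ depth *whp*.

**Remark 7.** If deletions are given only by coordinates, each first finds its stored point by looking up its box in $G_L,G_{L-1},\ldots$, and stops when it succeeds. Since $|A_i|\le2^{i+2}$, at most $\min\{m,2^{j+3}\}$ searches reach level $j$. This adds $O(\log(n+m))$ depth, and its work is bounded by the same sum as above.

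## A Related Work

**Static Closest Pair.** Rabin [16] introduced randomized grids for this problem. Sieving by the nearest neighbor distance of a random point is due to Khuller and Matias [13]. Har-Peled and Raichel [11] use the exact test in their pruning step, which discards the points whose nearest neighbor is beyond a given radius. Algorithm 1 is a parallel form of that step, repeated until its output is small.

**Dynamic Closest Pair.** Our closest predecessors are Golin et al. [9] and Wang et al. [18]. From them we take the hierarchy of grids, the rule of rebuilding when a pivot pair loses a point, and the use of bounded nearest neighbor in-degree to show that this is rare. What we add is the one-sided invariant, the eviction rule, and their analysis under a fixed rebuilding schedule.

Bespamyatnikh [4] achieves deterministic $O(\log n)$ time per sequential update. Shifted space-filling orders [5] and locality-sensitive orderings [6, 14] also lead to short sequential algorithms. These keep the points sorted, so a direct comparison-based batch version spends $\Theta(m\log m)$ work when $m=\Theta(n)$, whereas Theorem 6 requires $O(m)$.

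**Dynamization Techniques.** The clock is the binary counter of the logarithmic method of Bentley and Saxe [3]. Starting it at a random value is a standard way to replace amortized bounds by expected ones. Eppstein [7] also combines the logarithmic method with relocating the points affected by an update, for closest pairs under arbitrary distance functions. Using a stack of nested pivots in place of a heap is the idea behind the quickheaps of Navarro and Paredes [15].
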